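\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tf}{\tilde f}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the stable law for billiards\\ with a cusp at a flat point}
\author{Claude}
\date{Autonomous unpublished manuscript}
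\maketitle

\begin{abstract}
Jung and Zhang proved a stable limit theorem for H\"older observables of a
dispersing billiard with a cusp at a flat point. We give a short proof. Each
visit to the cusp is measured by its depth, which obeys an exact power law, and
one covariance bound reduces the problem to independent summands.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\beta>2$, and let $Q=Q_\beta$ be the dispersing billiard table of
\cite{JZ}. Its boundary is made of arcs $\Gamma_1,\dots,\Gamma_{n_0}$, and its
only cusp has vertex $P=\Gamma_1\cap\Gamma_2$. Away from $P$ the arcs are $C^3$
and their curvature $\cK$ is positive. In Cartesian coordinates $(s,z)$
centered at $P$, the cusp is the region
\begin{equation}\label{cusp}
U=\{(s,z):\ 0<s\le\eps_0,\ |z|\le\zeta(s)\},\qquad \zeta(s)=s^\beta/\beta,
\end{equation}
where $\eps_0<1$ is small. The positive $s$-axis first meets $\partial Q$ at an
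interior point $D=(L,0)$ of $\Gamma_3$, and it does so at a right angle.

A collision is recorded as $x=(r,\varphi)\in\cM=\partial Q\times[0,\pi]$. Here
$r$ is arclength, oriented so that $Q$ lies on the left, and $\varphi$ is the
clockwise angle from the tangent line to the outgoing velocity. The vertex has
coordinate $r'$ on $\Gamma_1$ and $r''$ on $\Gamma_2$. The billiard map
$T:\cM\to\cM$ is reversed by $(r,\varphi)\mapsto(r,\pi-\varphi)$, and it has
the ergodic invariant probability measure
$d\mu=(2|\partial Q|)^{-1}\sin\varphi\,dr\,d\varphi$. Let $\cH_\gamma$ be the
set of real functions that are $\gamma$-H\"older on each
$\Gamma_i\times[0,\pi]$, and put
$$
\cS_nf=\sum_{j=0}^{n-1}f\circ T^j,\qquad \alpha=\frac{\beta}{\beta-1}\in(1,2).
$$

Zhang \cite{Z} bounded the correlations of such functions by
$\cO(n^{1-\alpha})$. This rate is not summable, and the limit law of $\cS_nf$
is in general not Gaussian. To describe it, let
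\begin{equation}\label{Psi}
\begin{split}
\Psi(u)&=\int_0^\infty(e^{iuy}-1-iuy)\,\frac{\alpha\,dy}{y^{1+\alpha}}\\
&=-\Gamma(1-\alpha)\cos\frac{\pi\alpha}{2}\;|u|^\alpha
\Bigl(1-i\sign(u)\tan\frac{\pi\alpha}{2}\Bigr).
\end{split}
\end{equation}
For $c>0$, let $S_\alpha(c)$ be a random variable with characteristic function
$e^{c\Psi(u)}$. It is centered, $\alpha$-stable and totally skewed, and
$y^\alpha\,\mathbf P(S_\alpha(c)>y)\to c$ as $y\to\infty$; see
\cite[Ch.~1]{ST}.

\begin{theorem}[Stable limit theorem, \cite{JZ}]\label{thm:main}
Let $f\in\cH_\gamma$ for some $\gamma>0$. Assume that $\mu(f)=0$ and
\begin{equation}\label{If}
I_f:=\frac14\int_0^\pi\bigl(f(r',\varphi)+f(r'',\varphi)\bigr)
\sin^{1/\alpha}\varphi\,d\varphi\neq0.
\end{equation}
Then, with respect to $\mu$,
$$
\frac{\cS_nf}{n^{1/\alpha}}\xrightarrow{d}\sign(I_f)\,S_\alpha(C_f),
\qquad C_f=\frac{2|I_f|^\alpha}{\beta|\partial Q|}.
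$$
\end{theorem}

\noindent{\bf Remarks:}
(a) The number $C_f$ is written $\sigma_f^\alpha$ in the arXiv version of
\cite{JZ}, where it enters the proof as the constant in the L\'evy measure. By
\eqref{Psi}, the usual scale parameter is given by
$\sigma^\alpha=C_f\,\Gamma(1-\alpha)\cos(\pi\alpha/2)$. This agrees with the
statements in \cite{JPZ,MV}.

(b) The proof also covers the piecewise H\"older functions mentioned in
\cite{JZ}. It needs only that $f$ is bounded, continuous at the vertex along
each wall, and uniformly H\"older on curves where $T$ is smooth.

\medskip

Like the earlier proofs, ours uses the inducing scheme of \cite{Mar,CZ05}. In
\cite{JZ}, a stable law for the return time is derived from Poisson convergence
and Bernstein blocks. Other induced functions are split into three ranges and
controlled by covariance estimates, and the result is lifted through Skorokhod
space. Jung, P\`ene and Zhang \cite{JPZ} extend this method to several cusps.
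Melbourne and Varandas \cite{MV} streamline the passage to general $f$ by means
of Young towers, but they take the stable law for the return time from
\cite{JZ}.

We argue as follows. The size of a visit to the cusp is taken to be
$X=\bar s^{\,1-\beta}$, where $\bar s$ is the least value of $s$ reached.
Conservation of flux gives the tail of $X$ exactly. The sum of $f$ over the
visit is $(I_f+o(1))X$. This follows from one inequality, obtained by
recognizing the increment of the adiabatic invariant as the error in the
trapezoidal rule. Next, a single moment bound for $X\cdot X\circ F^k$, where
$F$ is the induced map, controls both small summands and clusters of large
ones. It allows us to remove the factors from the characteristic function one
at a time. We need no point processes, blocks or variance estimates, and no
rate for the $o(1)$ above.

No lemma of \cite{JZ} is used. Besides textbook material, we import only the
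hyperbolic theory of $F$ from \cite{Z,CZ09}, which is also the starting point
of \cite{JZ}. It is stated as (F1)--(F3) below, and we claim no simplification
of it. All further estimates in the cusp are proved here.

Several of our ingredients have precedents. The analysis of corner series goes
back to \cite{Mac,CM07}. The approximate conservation of $s^\beta\sin\varphi$
and the Riemann sum leading to $I_f$ appear in \cite{BCD} for $\beta=2$, and in
\cite{Z,JZ} for $\beta>2$. We have not seen the exact inequality of
Lemma~\ref{lem:adiabatic} elsewhere. For infinite cusps, Lenci, P\`ene and
Zhang \cite{LPZ} find the tail by measuring the set of turning collisions,
which is close to our flux argument. The growth lemma is used to exclude
clusters in \cite[Lemma~3.2]{JZ}. The principle that mixing and absence of
clusters give the same stable limit as independence is classical \cite{Davis},
and telescoping of characteristic functions is used for stable limits in
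\cite{BJMW}. Lemma~\ref{lem:mix} is a variant of the correlation bound
exploited in \cite{Sten}. The lifting argument follows \cite{MT,Gou,Eag}.

Section~\ref{sec:prelim} states three geometric lemmas and recalls the theory
of $F$. The moment bound is proved in Section~\ref{sec:pairs}, the induced
limit theorem in Section~\ref{sec:induced}, and Theorem~\ref{thm:main} in
Section~\ref{sec:main}. Section~\ref{sec:scale} proves the geometric lemmas and
does not depend on Sections~\ref{sec:pairs}--\ref{sec:main}. Constants $C$ may
depend on $Q$, $f$ and the Fourier variable $u$, and may vary from line to
line. We discard the null set of singular trajectories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Corner series and their depth}

A \emph{corner series} is the sequence of collisions during one visit to $U$.
Its \emph{depth} $\bar s$ is the smallest $s$-coordinate attained. As in
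\cite{Z}, let $M$ be the set left when all corner series with more than $K_0$
collisions are removed from $\cM$, where $K_0$ is a suitable constant. Let
$\cR$ be the first return time to $M$, and set
$$
F=T^{\cR},\qquad \tmu=\frac{\mu|_M}{\mu(M)},\qquad
\tf=\sum_{j=0}^{\cR-1}f\circ T^j,\qquad S_ng=\sum_{j=0}^{n-1}g\circ F^j .
$$
The map $F$ is invertible and preserves $\tmu$.

If $\cR(x)>1$, then $Tx,\dots,T^{\cR(x)-1}x$ is a corner series, and we define
$$
X(x)=\bar s^{\,1-\beta}>1 .
$$
If $\cR(x)=1$, we put $X(x)=1$. The next three lemmas are proved in
Section~\ref{sec:scale}.

\begin{lemma}[Induced functions and depth]\label{lem:sum}
We have $\cR\le CX$. For every $f\in\cH_\gamma$, centered or not,
$\tf(x)/X(x)\to I_f$ uniformly as $X(x)\to\infty$.
\end{lemma}

\begin{lemma}[Exact power law]\label{lem:tail}
For all sufficiently large $t$,
$$
\tmu(X>t)=\tilde c\,t^{-\alpha},\qquad
\tilde c:=\frac{2}{\beta|\partial Q|\,\mu(M)} .
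$$
\end{lemma}

Let $x_D=(r_D,\pi/2)$ be the perpendicular collision at $D$, and let $\cK_D$ be
the curvature there. On $\Gamma_3\times[0,\pi]$ define
$$
\ell_\pm(r,\varphi)=(1+L\cK_D)(r-r_D)\pm L(\varphi-\pi/2).
$$

\begin{lemma}[Entrance and exit sets]\label{lem:shape}
Let $t$ be large and $\delta=t^{-\alpha/(\alpha+1)}$. Then
\begin{align*}
\{X>t\}&\subset\{|\ell_+|\le C\delta^\alpha,\ |\ell_-|\le C\delta\},\\
F\{X>t\}&\subset\{|\ell_-|\le C\delta^\alpha,\ |\ell_+|\le C\delta\}.
\end{align*}
\end{lemma}

\subsection{Regularity of $\tf$}

By \cite{Z}, the map $F$ belongs to the class of uniformly hyperbolic maps with
singularities treated in \cite{CZ09}. We use three properties of it, in which
$\vartheta\in(0,1)$ and $q\in(0,1]$ depend only on the table. The length of a
curve $W$ is denoted by $|W|$.

\begin{itemize}
\item[(F1)] \emph{Hyperbolicity.} Unstable curves, meaning curves tangent to
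the unstable cones, are increasing in the $(r,\varphi)$-plane. Stable curves
are decreasing. Near $x_D$ the unstable cone is
$\cK\le d\varphi/dr\le\cK+\tau_{\min}^{-1}$, where $\tau_{\min}<L$ is a lower
bound for the free path \cite[Section~4]{Z}. Almost every point lies on a
stable manifold $W^s$ and on an unstable manifold $W^u$. For $k\ge0$, the set
$F^kW^s$ is a stable curve and $F^{-k}W^u$ is an unstable curve, and both have
length at most $C\vartheta^k$. On $F^kW^s$ and on $F^{-k-1}W^u$, the function
$\cR$ is constant and $T,\dots,T^{\cR}$ are smooth.
\end{itemize}

Write $\osc_Wg=\sup_{x,y\in W}|g(x)-g(y)|$. Let $\osc_sg$ and $\osc_ug$ be the
suprema of $\osc_Wg$ over all stable and all unstable manifolds, respectively.

\begin{lemma}[Oscillation of $\tf$]\label{lem:osc}
Let $f\in\cH_\gamma$, $\kappa=\gamma/(\beta-1)$ and $k\ge1$. If $W=F^kW^s$ or
$W=F^{-k}W^u$, then $\osc_W\tf\le C\,\cR|_W\,\vartheta^{\kappa k}$.
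\end{lemma}

\begin{proof}
Measure curves by $\|W\|=\int_W(\cK|dr|+|d\varphi|)\le C|W|$. Let
$(r_1,\varphi_1)=T(r,\varphi)$, with free path $\tau$ and curvature $\cK_1$ at
$r_1$. The formula for $DT$ in \cite[(2.26)]{CM06} reads
$$
-\sin\varphi_1\,dr_1=\sin\varphi\,dr+\tau(\cK\,dr+d\varphi),\qquad
d\varphi_1=\cK_1\,dr_1-(\cK\,dr+d\varphi).
$$
If $dr,d\varphi\ge0$, then $dr_1,d\varphi_1\le0$ and
$|d\varphi_1|\ge\cK\,dr+d\varphi$. So $T$ maps increasing curves to increasing
curves without reducing $\|\cdot\|$. By time reversal, $T^{-1}$ does the same
for decreasing curves. In either case of the lemma we get
$$
\|T^jW\|\le\max(\|W\|,\|FW\|)\le C\vartheta^k,\qquad 0\le j\le\cR .
$$
By \eqref{cusp}, a boundary arc of length $y$ has total curvature at least
$y^{\beta-1}/C$. Hence $T^jW$ has diameter at most $C\vartheta^{k/(\beta-1)}$.
Now add up the oscillations of the $\cR$ terms of $\tf$.
\end{proof}

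\subsection{Standard families}

A \emph{standard pair} $(W,\nu)$ consists of a short homogeneous unstable curve
of bounded curvature and a probability measure on it whose log-density
satisfies a fixed H\"older bound. We need only two features of this definition.
The density of $\nu$ is at most $C/|W|$. Also, a short straight unstable
segment near $x_D$, with normalized length, is a standard pair.

A \emph{standard family} $\cG$ is a mixture of standard pairs $(W_a,\nu_a)$
with respect to a probability measure $\lambda(da)$. It carries the measure
$\int\nu_a\,\lambda(da)$, and we put
$$
\cZ(\cG)=\int|W_a|^{-q}\,\lambda(da).
$$
The following results are from \cite{CZ09}; see also \cite[Sections~3--4]{WZZ}.

\begin{itemize}
\item[(F2)] \emph{Growth lemma.} For $k\ge0$, the image $F^k\cG$ of a standard
family is a standard family, and
$\cZ(F^k\cG)\le C(\vartheta^k\cZ(\cG)+1)$.
\item[(F3)] \emph{Coupling lemma.} The disintegration of $\tmu$ along unstable
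manifolds is a standard family $\cE$ with $\cZ(\cE)<\infty$. Given two standard
families with $\cZ\le Z_0$, there are random points $x,y$, distributed
according to their measures, with the following property. For each $k\ge0$, the
points $F^kx$ and $F^ky$ lie on a common stable manifold with probability at
least $1-C(Z_0)\vartheta^k$.
\end{itemize}

For complex functions we write $\Cov(g,h)=\tmu(gh)-\tmu(g)\tmu(h)$.

\begin{lemma}[Mixing of past and future]\label{lem:mix}
If $g,h:M\to\mathbb C$ are measurable and $|g|,|h|\le1$, then
$$
|\Cov(g,h\circ F^k)|\le C(\vartheta^k+\osc_ug+\osc_sh),\qquad k\ge0 .
$$
\end{lemma}

\begin{proof}
Averaging $g$ over each unstable manifold changes the covariance by at most
$2\osc_ug$. After taking real and imaginary parts and adding $2$, we may
therefore assume that $1\le g\le3$ and that $g$ is constant on unstable
manifolds. Then $g\tmu/\tmu(g)$ is obtained by reweighting the pairs of $\cE$,
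so it is carried by a standard family with $\cZ\le3\cZ(\cE)$. Couple this
family with $\cE$ by (F3). The covariance equals
$\tmu(g)\,\mathbf E[h(F^kx)-h(F^ky)]$, which has modulus at most
$3\osc_sh+C\vartheta^k$.
\end{proof}

\section{Preliminary step: pairs of deep visits}\label{sec:pairs}

By Lemma~\ref{lem:tail}, $X^2$ has finite moments only of order less than
$\alpha/2$. The product of two different terms does better.

\begin{proposition}[Joint moment bound]\label{prop:pair}
There is $p\in(\alpha/2,1)$ such that
$$
\sup_{k\ge1}\ \tmu\bigl((X\cdot X\circ F^k)^p\bigr)<\infty .
$$
\end{proposition}

\begin{proof}
Let $t$ be large, $A=\{X>t\}$ and $\delta=t^{-\alpha/(\alpha+1)}$. Both
coefficients of $\ell_+$ are positive. So, by Lemma~\ref{lem:shape}, an
increasing curve meets $A$ in a set of length at most $C\delta^\alpha$. Every
standard pair $(W,\nu)$ thus satisfies
$$
\nu(A)\le\min(1,C\delta^\alpha/|W|)\le C\delta^{\alpha q}|W|^{-q}.
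$$
It follows that a standard family $\cG$ gives $A$ mass at most
$C\delta^{\alpha q}\cZ(\cG)$.

Lemma~\ref{lem:shape} also places $FA$ in a parallelogram $B$ centered at
$x_D$, of area $C\delta^{1+\alpha}=Ct^{-\alpha}$. Cut $B$ into the segments on
which $\ell_-$ is constant. Their length is a constant multiple of $\delta$.
Their slope is $\cK_D+1/L$, which lies in the interior of the unstable cone at
$x_D$. So each segment, with normalized length, is a standard pair with
$\cZ\le C\delta^{-q}$. By (F2), all its images have $\cZ\le C\delta^{-q}$ too.
Hence $F^{k-1}$ sends at most a fraction $C\delta^{(\alpha-1)q}$ of each
segment into $A$. Since $\tmu$ has bounded density, Fubini's theorem gives
$$
\tmu(A\cap F^{-k}A)\le\tmu(B\cap F^{-(k-1)}A)
\le Ct^{-\alpha}\delta^{(\alpha-1)q}=Ct^{-\alpha-\eps}
$$
for all $k\ge1$, where $\eps=q\alpha(\alpha-1)/(\alpha+1)>0$.

Consequently $\min(X,X\circ F^k)$ is bounded in $L^{p_1}$, uniformly in $k$,
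for some $p_1\in(\alpha,2)$. By Lemma~\ref{lem:tail}, $\max(X,X\circ F^k)$ is
bounded in $L^{p_2}$ for every $p_2<\alpha$. By H\"older's inequality their
product is bounded in $L^p$, where $1/p=1/p_1+1/p_2$. If $p_2$ is close enough
to $\alpha$, then $\alpha/2<p<1$.
\end{proof}

\section{Intermediate step: induced functions}\label{sec:induced}

\begin{theorem}[Stable limits for the induced map]\label{thm:induced}
Let $f\in\cH_\gamma$, centered or not, and let $V=\tf-\tmu(\tf)$. For every
real $u$,
$$
\tmu\bigl(\exp(iun^{-1/\alpha}S_nV)\bigr)\longrightarrow
\exp\bigl(\tilde c\,\Psi(uI_f)\bigr).
$$
\end{theorem}

Fix $u$. Suppressing the dependence on $n$, put
$$
b=n^{1/\alpha},\qquad w=\exp\bigl(iub^{-1}V\,\bI_{\{\cR\le n\}}\bigr),\qquad
w_j=w\circ F^j .
$$
Lemma~\ref{lem:sum} gives $|V|\le CX$. With $p$ as in
Proposition~\ref{prop:pair}, we have
\begin{equation}\label{w-1}
|w-1|\le\min(2,CX/b)\le C(X/b)^p .
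\end{equation}

\subsection{Decorrelation of one factor}

\begin{lemma}\label{lem:cov}
Uniformly in $m\ge1$, we have $\Cov(w,\,w_1\cdots w_m)=o(1/n)$.
\end{lemma}

\begin{proof}
Let $k=\lceil\ln^2n\rceil$ and $\Pi=\prod_{3k\le j\le m}w_j$, where an empty
product equals $1$. By invariance,
$$
\Cov(w,\Pi)=\Cov(w_{-k},h\circ F^k),\qquad h=\prod_{k\le j\le m-2k}w_j .
$$
Lemma~\ref{lem:osc} and the cutoff $\cR\le n$ give
$$
\osc_uw_{-k}\le Cn\vartheta^{\kappa k},\qquad
\osc_sh\le\sum_{j\ge k}Cn\vartheta^{\kappa j}\le Cn\vartheta^{\kappa k}.
$$
So $\Cov(w,\Pi)=o(1/n)$ by Lemma~\ref{lem:mix}.

The remainder $Y=w_1\cdots w_m-\Pi$ satisfies
$|Y|\le\sum_{1\le j<3k}|w_j-1|$, and $\Cov(w,Y)=\Cov(w-1,Y)$. By \eqref{w-1}
and Proposition~\ref{prop:pair},
$$
|\Cov(w,Y)|\le\frac{C}{b^{2p}}\sum_{1\le j<3k}
\Bigl[\tmu\bigl((X\cdot X\circ F^j)^p\bigr)+\tmu(X^p)^2\Bigr]
\le\frac{Ck}{n^{2p/\alpha}} .
$$
This is $o(1/n)$ because $2p>\alpha$.
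\end{proof}

\subsection{The stable law for induced functions}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
We first treat a single summand. Let $E(y)=e^{iy}-1-iy$, so that
$|E(y)|\le2\min(|y|,y^2)$. We claim that
\begin{equation}\label{one}
n\,\tmu(e^{iuV/b}-1)=n\,\tmu\bigl(E(uV/b)\bigr)\longrightarrow
\tilde c\,\Psi(uI_f).
\end{equation}
The equality holds because $\tmu(V)=0$. Choose $t_0$ so that
Lemma~\ref{lem:tail} holds for $t\ge t_0$. The set $\{X\le t_0\}$ contributes
$\cO(n/b^2)=o(1)$. On $(t_0/b,\infty)$, the image of $n\tmu$ under $X/b$ is
exactly $\tilde c\,\alpha y^{-1-\alpha}dy$. By Lemma~\ref{lem:sum}, the
conditional mean of $E(uV/b)$ given $X=by$ tends to $E(uI_fy)$, and its modulus
is at most $C\min(y,y^2)$. So \eqref{one} follows from \eqref{Psi} by dominated
convergence.

The cutoff in $w$ is harmless, since
$n\,\tmu(\cR>n)\le Cn^{1-\alpha}\to0$. Thus
$n(\tmu(w)-1)\to\tilde c\,\Psi(uI_f)$, and it suffices to find the limit of
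$\phi_n$, where $\phi_m=\tmu(w_0\cdots w_{m-1})$. Lemma~\ref{lem:cov} says that
$\phi_{m+1}=\tmu(w)\,\phi_m+o(1/n)$, uniformly in $m$. As $|\tmu(w)|\le1$,
iteration gives
$$
\phi_n=\tmu(w)^n+o(1)\longrightarrow\exp\bigl(\tilde c\,\Psi(uI_f)\bigr),
$$
as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $b=n^{1/\alpha}$ and $m=\lfloor n\mu(M)\rfloor$. Kac's formula gives
$\tmu(\tf)=0$ and $\tmu(\cR)=1/\mu(M)$. Since $\Psi$ is positively homogeneous
of degree $\alpha$, Theorem~\ref{thm:induced} yields
\begin{equation}\label{indlimit}
b^{-1}S_m\tf\xrightarrow{d}\sign(I_f)\,S_\alpha(C_f)
\qquad\text{with respect to }\tmu .
\end{equation}

Now $S_m\tf=\cS_{t_n}f$, where $t_n=S_m\cR$. Applied to the constant function
$1$, Theorem~\ref{thm:induced} shows that $(t_n-n)/b$ is tight. Fix $a>0$ and
let $J=\lceil ab\rceil$, so that $J\le n$ for large $n$. On the event
$|t_n-n|\le J$,
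$$
|\cS_{t_n}f-\cS_nf|\le2\Bigl(\max_{j\le2J}|\cS_jf|\Bigr)\circ T^{n-J}.
$$
By Birkhoff's theorem, $b^{-1}\max_{j\le2J}|\cS_jf|\to0$ almost everywhere.
Because $T$ preserves $\mu$, the right side divided by $b$ tends to $0$ in
$\mu$-probability, and hence in $\tmu$-probability. Letting $a\to\infty$, we
see that \eqref{indlimit} holds with $\cS_nf$ in place of $S_m\tf$.

It remains to replace $\tmu$ by $\mu$. Put $Y_n=\exp(iu\cS_nf/b)$ and
$g=\bI_M/\mu(M)$. Since $f$ is bounded, $\|Y_n\circ T^j-Y_n\|_\infty\to0$ for
each fixed $j$. Therefore
$\tmu(Y_n)=\mu(gY_n)=\mu(g\circ T^j\cdot Y_n)+o(1)$. Averaging over
$0\le j<k$, we obtain
$$
\limsup_{n\to\infty}|\tmu(Y_n)-\mu(Y_n)|\le\|k^{-1}\cS_kg-1\|_{L^1(\mu)} .
$$
By the ergodic theorem, the right side tends to $0$ as $k\to\infty$. This
proves Theorem~\ref{thm:main}. \qed

\section{Proofs of Lemmas \ref{lem:sum}--\ref{lem:shape}: inside the cusp}
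\label{sec:scale}

\subsection{A monotone adiabatic invariant}

Consider a corner series $x_1,\dots,x_N$, and let $s_j$ be the $s$-coordinate
of $x_j$. The walls are convex, so they are hit alternately. Put
$$
z_j=\zeta(s_j),\qquad \rho_j=\arctan(s_j^{\beta-1})\in(0,\pi/4).
$$
Let $\psi_j\in[0,\pi]$ be the angle between the velocity at $x_j$ and the
tangent to the wall that points toward $P$. It equals $\varphi$ on one wall and
$\pi-\varphi$ on the other.

On the upper wall this tangent is $(-\cos\rho_j,-\sin\rho_j)$. The incoming and
outgoing velocities there are $(-\cos\theta_{j-1},\sin\theta_{j-1})$ and
$(-\cos\theta_j,-\sin\theta_j)$, where
\begin{equation}\label{angles}
\theta_{j-1}=\psi_j-\rho_j,\qquad\theta_j=\psi_j+\rho_j .
\end{equation}
On the lower wall the second components change sign. The formulas
\eqref{angles} for consecutive $j$ are consistent, because the outgoing
velocity at $x_j$ is the incoming velocity at $x_{j+1}$. Thus
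$-\pi/4<\theta_0<\dots<\theta_N<5\pi/4$, and
\begin{equation}\label{sumrho}
\sum_{j=1}^N\rho_j=\frac{\theta_N-\theta_0}{2}<\pi .
\end{equation}

The particle approaches $P$ while $\theta_j<\pi/2$, and it recedes once
$\theta_j>\pi/2$. So there is a turning index $m$ with
$\theta_{m-1}\le\pi/2\le\theta_m$, and
\begin{equation}\label{turn}
s_1\ge\dots\ge s_m=\bar s\le\dots\le s_N,\qquad|\psi_m-\pi/2|\le\rho_m .
\end{equation}
Finally, the length $\tau_j$ of the flight from $x_j$ to $x_{j+1}$ satisfies
\begin{equation}\label{flight}
\tau_j\cos\theta_j=s_j-s_{j+1},\qquad\tau_j\sin\theta_j=z_j+z_{j+1}.
\end{equation}

\begin{lemma}[Adiabatic inequality]\label{lem:adiabatic}
At every collision of every corner series,
$$
\sin\psi_j\le(\bar s/s_j)^\beta\le\sin\psi_j+2\rho_j .
$$
\end{lemma}

\begin{proof}
By time reversal we may assume $j\le m$. Define
$$
H_i=\frac{z_i\sin\psi_i}{\cos\rho_i},\qquad
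G(s)=\zeta(s)\zeta'(s)=\frac{s^{2\beta-1}}{\beta}.
$$
Let $i<m$. Since $G(s_i)=z_i\tan\rho_i$, the relations \eqref{angles} give
$$
H_i=z_i\sin\theta_i-G(s_i)\cos\theta_i,\qquad
H_{i+1}=z_{i+1}\sin\theta_i+G(s_{i+1})\cos\theta_i .
$$
Substituting \eqref{flight} and using $(\zeta^2)'=2G$, we find
\begin{align*}
\tau_i(H_{i+1}-H_i)
&=(s_i-s_{i+1})\bigl(G(s_i)+G(s_{i+1})\bigr)-(z_i^2-z_{i+1}^2)\\
&=\int_{s_{i+1}}^{s_i}\bigl(G(s_i)+G(s_{i+1})-2G(s)\bigr)\,ds .
\end{align*}
This is the error of the trapezoidal rule for $2G$. It is nonnegative because
$G$ is convex. It is at most $\tau_i(G(s_i)-G(s_{i+1}))$ because $G$ is
increasing and $0\le s_i-s_{i+1}\le\tau_i$. Dividing by $\tau_i$ and summing
over $j\le i<m$ gives $H_j\le H_m\le H_j+G(s_j)$, that is,
$$
\sin\psi_j\le\frac{H_m\cos\rho_j}{z_j}\le\sin\psi_j+\sin\rho_j .
$$
By \eqref{turn}, $z_m\le H_m\le z_m/\cos\rho_m\le z_m/\cos\rho_j$. Since
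$z_m\le z_j$, the middle term above lies between $z_m/z_j-(1-\cos\rho_j)$ and
$z_m/z_j$. The lemma follows, as $z_m/z_j=(\bar s/s_j)^\beta$ and
$\sin\rho+1-\cos\rho\le2\rho$.
\end{proof}

We write $X=\bar s^{\,1-\beta}$ for the series under consideration, so that
\begin{equation}\label{Xrho}
(\bar s/s_j)^\beta=(X\tan\rho_j)^{-\alpha}.
\end{equation}

\begin{lemma}[The ends of a deep series]\label{lem:ends}
Suppose that $X>t$ with $t$ large, and let $\delta=t^{-\alpha/(\alpha+1)}$.
Then $\max_j\rho_j$, $\psi_1$ and $\pi-\psi_N$ are all $\cO(\delta)$. The line
along which the particle enters $U$ has slope $\cO(\delta)$, and it meets
$\{s=0\}$ at height $\cO(\delta^\alpha)$.
\end{lemma}

\begin{proof}
We first show that $\rho_1\le C\delta$. If $m=1$, then
$\rho_1\le1/X\le\delta$. If $m>1$, then $\rho_1\le\theta_1\le\pi/2$, and
\eqref{flight} gives
$$
s_1-s_2=(z_1+z_2)\cot\theta_1\le2z_1\cot\rho_1=2s_1/\beta .
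$$
As $\beta>2$, this means $s_1\le Cs_2$. Moreover $\psi_2=\theta_1+\rho_2$ lies
in $[\rho_1,3\pi/4]$. By Lemma~\ref{lem:adiabatic} and \eqref{Xrho},
$$
\sin\rho_1\le\sin\psi_2\le(\bar s/s_2)^\beta\le C(\bar s/s_1)^\beta
\le C(t\rho_1)^{-\alpha}.
$$
So $\rho_1^{1+\alpha}\le Ct^{-\alpha}$, which is the desired bound.

In particular $s_1^{\beta-1}\le C\delta$, and $2s_1<\eps_0$ for large $t$. The
entering line is therefore inside $U$ at $s=s_1$ and at $s=2s_1$, so its height
at both places is $\cO(s_1^\beta)$. Hence its slope is
$\cO(s_1^{\beta-1})=\cO(\delta)$, and its height at $s=0$ is
$\cO(s_1^\beta)=\cO(\delta^\alpha)$. The slope is $\pm\tan\theta_0$, so
$\psi_1=\theta_0+\rho_1=\cO(\delta)$. Time reversal gives the bounds for
$\rho_N$ and $\pi-\psi_N$, and $\max_j\rho_j=\max(\rho_1,\rho_N)$ by
\eqref{turn}.
\end{proof}

\subsection{The scale parameter and the entrance set}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
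Every $\rho_j$ is at least $\rho_m=\arctan(1/X)$. So \eqref{sumrho} gives
$N\le CX$, and hence $\cR\le CX$.

Now let $X\to\infty$. All error terms below are uniform in the series and in
$j$. By Lemma~\ref{lem:ends}, $\max_j\rho_j\to0$. Then
Lemma~\ref{lem:adiabatic} and \eqref{Xrho} give
$$
\frac1X=\rho_j\bigl(\sin^{1/\alpha}\psi_j+o(1)\bigr).
$$
Let $f_1(\psi)$ be the value of $f$ at $r'$, written as a function of the angle
$\psi$, and put $g(\psi)=f_1(\psi)\sin^{1/\alpha}\psi$. Let $\sum'$ denote a
sum over the collisions with $\Gamma_1$, that is, over all $j$ of one parity.
Since $\max_js_j\to0$, continuity of $f$ and \eqref{sumrho} yield
\begin{equation}\label{riemann}
\frac1X{\sum}'f(x_j)={\sum}'\rho_j\,g(\psi_j)+o(1).
\end{equation}

By \eqref{angles}, $\psi_{j+2}-\psi_j=\rho_j+2\rho_{j+1}+\rho_{j+2}$. The
sequence $(\rho_j)$ first decreases and then increases, so
$$
\sum_{j\le N-2}|\psi_{j+2}-\psi_j-4\rho_j|
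\le4\sum_{j<N}|\rho_{j+1}-\rho_j|\le8\max_j\rho_j\to0 .
$$
Up to $o(1)$, the right side of \eqref{riemann} is therefore
$$
\frac14\sideset{}{'}\sum_{j\le N-2}g(\psi_j)\,(\psi_{j+2}-\psi_j).
$$
This is a Riemann sum. By Lemma~\ref{lem:ends}, its mesh tends to $0$ and its
endpoints tend to $0$ and $\pi$. So it converges to
$\frac14\int_0^\pi f(r',\varphi)\sin^{1/\alpha}\varphi\,d\varphi$, whether
$\psi=\varphi$ or $\psi=\pi-\varphi$. The collisions with $\Gamma_2$ give the
same integral at $r''$. Since $\tf(x)=f(x)+\sum_{j=1}^Nf(x_j)$, we conclude
that $\tf/X\to I_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\eps=t^{-1/(\beta-1)}$, and let $\Sigma$ be the segment
$U\cap\{s=\eps\}$. A corner series has $X>t$ exactly when it crosses $\Sigma$,
and by \eqref{turn} it then crosses inward exactly once. For large $t$ such a
series has more than $K_0$ collisions, because by Lemma~\ref{lem:ends} the
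angles $\psi_j$ go from near $0$ to near $\pi$ in steps of size $o(1)$.

The billiard flow therefore maps $\{x\in M:X(x)>t\}$ bijectively, up to null
sets, onto the set of inward unit vectors based on $\Sigma$. Like any map
between cross-sections of the flow, this map preserves the flux measure
$\sin\varphi\,dr\,d\varphi$. The segment $\Sigma$ has length $2\zeta(\eps)$,
and $\int_0^\pi\sin\varphi\,d\varphi=2$. Hence
$$
\mu(x\in M:X(x)>t)=\frac{4\zeta(\eps)}{2|\partial Q|}
=\frac{2\,t^{-\alpha}}{\beta|\partial Q|},
$$
and it remains to divide by $\mu(M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $X(x)>t$. By Lemma~\ref{lem:ends}, the entering line is within
$\cO(\delta)$ of the $s$-axis, in both position and slope. The segment
$[\eps_0,L]\times\{0\}$ meets $\partial Q$ only at $D$, and does so
transversally. For large $t$, the line followed backward from $U$ thus first
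hits $\partial Q$ near $D$, and $x=x_D+(\xi,\eta)$ with
$\xi,\eta=\cO(\delta)$. In particular $\ell_-(x)=\cO(\delta)$.

Since $\Gamma_3$ is $C^3$, the base point of $x$ is $(L,\xi)+\cO(\delta^2)$,
and its velocity is $(-1,\cK_D\xi+\eta)+\cO(\delta^2)$. So the line meets
$\{s=0\}$ at height
$$
\xi+L(\cK_D\xi+\eta)+\cO(\delta^2)=\ell_+(x)+\cO(\delta^2).
$$
This height is $\cO(\delta^\alpha)$ by Lemma~\ref{lem:ends}. As $\alpha<2$, we
get $\ell_+(x)=\cO(\delta^\alpha)$, which proves the first inclusion.

Time reversal preserves the depth of a corner series, so it maps $F\{X>t\}$
onto $\{X>t\}$. It also interchanges $\ell_+$ and $\ell_-$. This gives the
second inclusion.
\end{proof}

\end{document}
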